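\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Uniform asymptotics for the number of loops round a point in the dense O$(1)$ loop model on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the probability that $m$ loops surround a point in the dense O$(1)$ loop model on a cylinder of circumference $L$, up to a factor $1+o(1)$ and uniformly for $0\le m\le L/2$. For $m\ge(\log L)^7$ the result is in closed form: it is $\exp(-L^2I(\mu))$, with $\mu\approx m/L$, times an explicit prefactor. The rate function $I$ is given by hypergeometric functions. These values of $m$ are out of reach of the Coulomb gas expansions of Mitra and Nienhuis and of Mitra, which concern $m$ of order $\log L$. The proof locates all eigenvalues of the symmetric Pascal matrix, with relative errors whose sum tends to zero. We also obtain the asymptotic number of cyclically symmetric plane partitions with a given number of diagonal cubes, and a theta function formula for their weighted enumeration at exponentially large weights.
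\end{abstract}

\section{Introduction}
Take a square lattice on an infinite cylinder of circumference $L$. At every vertex, independently, join the four edges in one of the two noncrossing ways, each with probability $\half$. The resulting curves form the dense O$(1)$ loop model. They are the cluster boundaries of critical bond percolation. Let $P(L,m)$ be the probability that a given face lies inside exactly $m$ contractible loops.

Mitra and Nienhuis \cite{MN} discovered that this distribution is governed by the Pascal matrix $\PP=\bigl(\binom{i+j}{i}\bigr)_{0\le i,j<L}$. This matrix is positive definite and its spectrum is invariant under inversion \cite{Lunnon}. We write its eigenvalues as $e^{\ell_k}$, where $k$ runs in unit steps from $-(L-1)/2$ to $(L-1)/2$, $\ell_{-k}=-\ell_k$, and $\ell_k\ge0$ for $k>0$. Put
\begin{equation}
N(w)=\det(1+w\PP)=\sum_{n=0}^LC_n(L)w^n .
\end{equation}
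The main conjecture of \cite{MN}, for both parities of $L$, is equivalent to
\begin{equation}\label{MN}
\sum_mQ(L,m)z^m=\prod_{k>0}(z+2\cosh\ell_k),\qquad Q(L,m)=A_{\rm HT}(L)^2P(L,m).
\end{equation}
Here $A_{\rm HT}(L)$ is the number of half turn symmetric alternating sign matrices \cite{Kup,RS}. It is known that the product equals $A_{\rm HT}(L)^2$ at $z=1$ \cite{CEKZ,MN}, and that \cite{MN}
\begin{equation}\label{AHT}
A_{\rm HT}(L)^2\sim\Bigl(\frac43\Bigr)^{1/9}\Bigl(\frac{\Gamma(1/3)}{\Gamma(2/3)}\Bigr)^{2/3}e^{4\zeta'(-1)/3}\Bigl(\frac{3\sqrt3}4\Bigr)^{L^2}L^{1/9}
\end{equation}
for even $L$, with an extra factor $3^{-1/2}$ for odd $L$.

Coulomb gas arguments led in \cite{MN} to a conjectured expansion of $N(w)$ at fixed $w$, and from there to an asymptotic formula for the middle coefficient $C_{L/2}(L)$. Mitra \cite{Mitra} conjectured the amplitude in this expansion, a product of Barnes functions, together with seven correction terms. A fixed weight $w$ is sensitive only to $m=O(\log L)$, however many terms are known. The same logarithmic scale appears in the theory of extreme nesting for conformal loop ensembles \cite{MWW}, which describe the scaling limit \cite{OAI}. But $m$ ranges up to $L/2$, and the asymptotics of $C_n(L)$ for general $n$, a problem raised in \cite{MN}, does not follow from these works.

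In this article we treat the whole range. The new results are Theorems \ref{closed} and \ref{eig} of the next section. We also need \eqref{MN}. Since we know of no published proof, we give one in Appendix \ref{ap:MN}.

Our starting point is the tridiagonal matrix commuting with $\PP$ that was found by Casper and Zurri\'an \cite{CZ}. Casper \cite{Casper} observed that it leads to a third order differential equation. The use of a commuting operator to find exponentially large or small eigenvalues goes back to Slepian \cite{Slepian}. Similar recurrences were studied by formal WKB methods for three site spin chains \cite{BDKM}, and the quantization condition in Section \ref{sec:small} is in the spirit of \cite{PG}.

Throughout, $L$ is large and $\Lambda=\log L$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend at most on the order of a derivative, unless a parameter is said to be fixed.

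\section{Probability of a large number of surrounding loops}
Let $F(x)={}_2F_1(\frac13,\frac23;1;x)$, and for $0\le E\le1$ put
\begin{equation}
a(E)=\frac{2\pi}{3\sqrt3}\int_0^EF(v^2)\,dv,\qquad b(E)=\frac13\int_0^EF(1-v^2)\,dv .
\end{equation}
Termwise integration and Gauss's sum give $b(1)=\frac13\,{}_2F_1(\frac13,\frac23;\frac32;1)=\half$. For $0\le\mu\le\half$ define $E=E(\mu)$ and the rate function $I$ by
\begin{equation}\label{rate}
b(E)=\mu,\qquad I'(\mu)=a(E),\qquad I(0)=0 .
\end{equation}
With $G$ the Barnes function, put
\[
\GG(n)=G(n+1)(2\pi)^{-n/2}n^{-n^2/2}e^{3n^2/4}.
\]

\begin{theorem}\label{closed}
Let $n=\floor{L/2}-m$, $\mu=\half-n/L$ and $E=E(\mu)$. Uniformly for $(\log L)^7\le m<\floor{L/2}$, both $Q(L,m)$ and $C_n(L)$ equal $1+o(1)$ times
\begin{equation}\label{main}
\Bigl(\frac{6n}{L(1-E^2)}\Bigr)^{1/12}\frac{\GG(n)}{E^{5/18}\sqrt{F(1-E^2)}}\Bigl(\frac{3\sqrt3}4\Bigr)^{L^2}e^{-L^2I(\mu)} .
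\end{equation}
\end{theorem}
For $n=0$ both numbers are $1$. If also $n\to\infty$, then $n^{1/12}\GG(n)\to e^{\zeta'(-1)}$, and \eqref{AHT} gives for even $L$
\begin{equation}
P(L,m)\sim6^{1/12}\Bigl(\frac34\Bigr)^{1/9}\Bigl(\frac{\Gamma(2/3)}{\Gamma(1/3)}\Bigr)^{2/3}
\frac{e^{-\zeta'(-1)/3}\,L^{-7/36}\,e^{-L^2I(\mu)}}{E^{5/18}(1-E^2)^{1/12}\sqrt{F(1-E^2)}} .
\end{equation}
For odd $L$ there is an extra factor $\sqrt3$.

Theorem \ref{closed} comes from a description of the whole spectrum. Define
\begin{align*}
\Theta(\delta)&=\tfrac1\pi\bigl(\delta\log3L-\arg\Gamma(\half+\ii\delta)\bigr),\\
U(\mu)&=\tfrac1{36}\log E+\tfrac1{24}\log(1-E^2),\\
B(\nu)&=\log\Gamma(\nu+\half)-\nu\log\nu+\nu-\half\log2\pi+\tfrac1{24\nu},
\end{align*}
where the argument is continuous and vanishes at $\delta=0$. By Stirling's series $B(\nu)=O(\nu^{-3})$. For $0<k\le\Lambda^4$ let $\delta_k$ be the least positive solution of $\Theta(\delta)=k$. With $\nu=L/2-k$, put
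\begin{equation}
\hat\ell_k=\begin{cases}2\pi\delta_k/3,&0<k\le\Lambda^4,\\[2pt]
LI'(k/L)+L^{-1}U'(k/L)+B(\nu),&k>\Lambda^4.\end{cases}
\end{equation}

\begin{theorem}\label{eig}
The eigenvalues of $\PP$ can be labelled so that
\[
\sum_{k>0}|\ell_k-\hat\ell_k|\longrightarrow0\qquad(L\to\infty).
\]
Consequently, uniformly for all $0\le m\le\floor{L/2}$,
\begin{equation}\label{allm}
P(L,m)=(1+o(1))\,[z^m]\prod_{k>0}\frac{z+2\cosh\hat\ell_k}{1+2\cosh\hat\ell_k}.
\end{equation}
\end{theorem}
The second statement follows from the first and \eqref{MN}, because every coefficient is a sum of products of distinct positive factors $2\cosh\ell_k$.

We record some properties of $I$. The classical connection formula and Wronskian for $F$ are
\begin{gather}
\frac{2\pi}{\sqrt3}F(1-x)=F(x)\log\frac{27}x+xF_1(x),\label{conn}\\
a''b'-a'b''=\frac2{9E(1-E^2)},\label{wr}
\end{gather}
with $F_1$ analytic at $0$. Hence
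\begin{equation}
I''(\mu)=\frac{a'}{b'}=\frac{2\pi}{\sqrt3}\,\frac{F(E^2)}{F(1-E^2)}
\end{equation}
is increasing, and $I''\gtrsim1/\Lambda$ for $\mu\ge1/L$. With $x=\half-\mu$ we have $\mu\asymp E\log(2/E)$ and $x\asymp1-E$. Both $I'''$ and $U'$ are $O(1/\mu+1/x)$. Near $x=0$,
\begin{equation}\label{edge}
I''=\log\frac9{2x}+O(x),\qquad U=\frac1{24}\log6x+O(x),
\end{equation}
with analytic remainders. Near $\mu=0$ we have $I''\sim2\pi^2/(3\log(1/\mu))$, so Theorem \ref{closed} contains the moderate deviation law
\begin{equation}
\log P(L,m)\sim-\frac{\pi^2m^2}{3\log(L/m)},\qquad(\log L)^7\le m=o(L).
\end{equation}

\section{A differential equation for the eigenvectors}
\subsection{The commuting operator}
Let $c_n=n(L^2-n^2)$ and
\begin{equation}\label{J}
(Jv)_n=c_{n+1}(v_{n+1}-v_n)-c_n(v_n-v_{n-1})+(L^2-1)(n+\half)v_n .
\end{equation}
Since $c_0=c_L=0$, the indices $0\le n<L$ decouple from all other integers. By an eigenvalue of $J$ we mean an eigenvalue of this $L\times L$ block. Up to an additive constant the block is the matrix of \cite{CZ}. It commutes with $\PP$, because
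\[
(J\PP)_{ij}/\PP_{ij}=(L^2-1)(i+j+\half)-2ij-ij(L^2+ij)/(i+j)
\]
is symmetric in $i$ and $j$. Its spectrum is simple, so its eigenvectors form an eigenbasis of $\PP$. If $v$ is one of them and $p(X)=\sum v_nX^n$, the first row of $\PP$ shows that the corresponding eigenvalue of $\PP$ is $p(1)/p(0)$.

We use $J$ in two coordinates. With $s=2\cosh t-2$, it acts on $f(t)=\sum v_ne^{(n+1/2)t}$ as
\begin{equation}
\JJ f=-sf'''-\tfrac32s'f''+\bigl[(L^2-\tfrac34)s+L^2-1\bigr]f'+\half(L^2-\tfrac14)s'f .
\end{equation}
In terms of $X=e^t$ this reads
\[
Jp=(L^2-1)\bigl[(1-X+X^2)p'+(X-\half)p\bigr]-X(1-X)\bigl[X(1-X)p\bigr]''' .
\]
For the second coordinate put
\[
\chi=\sin\frac{\theta+\pi}3,\qquad X=\frac{\sin(\theta/3)}\chi,\qquad g(\theta)=\frac{p(X)}\chi,\qquad\tau=\frac2{3\sqrt3}.
\]
Then $1-X+X^2=3/(4\chi^2)$, $X(1-X)=\sin\theta/(4\chi^3)$ and $dX/d\theta=1/(2\sqrt3\chi^2)$. Moreover $\partial_X^3=(2\sqrt3)^3\chi^4(\partial_\theta^3+\frac49\partial_\theta)\chi^2$, since both sides annihilate $1,X,X^2$ and have the same leading coefficient. So the equation $Jp=L^3Ep$ becomes
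\begin{equation}\label{ode}
\HH g=\tau L^3Eg,\qquad\HH=(L^2-1)\partial_\theta-\sin\theta\,(\partial_\theta^3+\tfrac49\partial_\theta)\sin\theta .
\end{equation}
With $S=\sin^2\theta$,
\[
\HH g=-Sg'''-\tfrac32S'g''+(L^2-1+\tfrac{23}9S)g'+\tfrac5{18}S'g .
\]
This operator has period $\pi$. The points $0$ and $\pi$ are regular singular, with exponents $-L,0,L$. Finally, $p(1)/p(0)=g(\pi)/g(0)$.

\subsection{The WKB expansion and its periods}
Let $0\le E<1$. Substitute $g'/g=Y=Ly_0+y_1+y_2/L$ in \eqref{ode}. The terms of order $L^3$, $L^2$ and $L$ cancel if
\begin{equation}\label{ys}
\begin{gathered}
y_0-Sy_0^3=\tau E,\qquad r=1-3Sy_0^2,\qquad y_1=-r'/(2r),\\
ry_2=(Sy_0'+3Sy_0y_1)'+\half S'y_0'+3Sy_0y_1^2+(1-\tfrac{23}9S)y_0 .
\end{gathered}
\end{equation}
For $0\le\theta\le\pi$ we take for $y_0$ the least nonnegative root. Then $0<r\le1$ and
\begin{equation}\label{curve}
\begin{gathered}
y_0=\frac{3\tau E}{r+2},\qquad4E^2S=(r+2)^2(1-r),\\
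(rr')^2=\tfrac49(1-r)\bigl(4E^2-(r+2)^2(1-r)\bigr).
\end{gathered}
\end{equation}
The second order term can be integrated explicitly. In Appendix \ref{ap:second} we verify that
\begin{equation}\label{second}
y_2=\DD y_0+K',\qquad\DD=\frac{1-4E^2}8\,\partial_E^2-\frac E3\,\partial_E,\qquad K=\frac{(r-5)r'}{4\sqrt3\,Er^2}.
\end{equation}

In the coordinate $t$ we substitute $f'/f=\Xi=L\xi+\xi_1+\xi_2/L$ and find
\begin{equation}\label{xis}
\begin{gathered}
\xi+s(\xi-\xi^3)=E,\qquad R=1+s-3s\xi^2,\qquad\xi_1=-R'/(2R),\\
R\xi_2=(s\xi'+3s\xi\xi_1)'+\half s'\xi'+3s\xi\xi_1^2+(1+\tfrac34s)\xi .
\end{gathered}
\end{equation}
We use this on the circle $t=\ii\varphi$, where $-4\le s\le0$. For $E>0$ the cubic is convex on $\xi>0$ and has a unique positive root, which lies in $[E,1]$. We take this root. Then $R=E/\xi+2|s|\xi^2>0$, so there is no turning point on the circle. There $\xi$ and $\xi_2$ are real and $\xi_1$ is imaginary.

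We claim that
\begin{equation}\label{periods}
\begin{aligned}
\int_0^\pi y_0\,d\theta&=a,&\int_0^\pi y_2\,d\theta&=\DD a,\\
\int_0^{2\pi}\xi\,\frac{d\varphi}{2\pi}&=\half+b,&\int_0^{2\pi}\xi_2\,\frac{d\varphi}{2\pi}&=\DD b .
\end{aligned}
\end{equation}
The first formula follows by integrating the Lagrange series
\[
y_0=\sum_{j\ge0}\frac1{2j+1}\binom{3j}jS^j(\tau E)^{2j+1}.
\]
The second follows from \eqref{second}, as $r'=0$ at both ends.

The change from $(t,f)$ to $(\theta,g)$ does not involve $L$, and the two chosen roots agree at $X=1$. Hence $\xi\,dt=y_0\,d\theta$ and $\xi_2\,dt=y_2\,d\theta$ near $X=1$. Since $dt/d\theta=\tau(1+s)$, the functions $r=R/(1+s)$, $dr/d\theta$ and $K$ are rational in $X$ and $\xi$. They continue along the circle as single valued functions. Thus $(\xi_2-\DD\xi)dt=dK$ there, and the fourth formula follows from the third.

Let $\bar\xi(E)$ denote the third integral. The form $\partial_Ey_0\,d\theta=\tau\,dr/(rr')$ is the holomorphic differential of the elliptic curve in \eqref{curve}, with coordinates $r$ and $rr'$. Both the interval and the circle map to closed paths on this curve. So $a'$ and $\bar\xi'$ satisfy the same second order Picard--Fuchs equation. It must be the hypergeometric equation of $F(E^2)$, because this function has a logarithmic singularity and so satisfies no first order equation with rational coefficients. Now $\bar\xi$ is analytic at $E=1$, where $\xi=1$ and $R=1+8\sin^2(\varphi/2)$. Therefore $\bar\xi(1)=1$, $\bar\xi'(1)=\frac13$, and $\bar\xi'=\frac13F(1-E^2)$. This proves \eqref{periods}.

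\section{Asymptotic behavior of the eigenvalues}
In this section we prove Theorem \ref{eig}. The interval $0\le\theta\le\pi$ converts eigenvalues of $J$ into eigenvalues of $\PP$, and the circle locates most eigenvalues of $J$. The two ends of the range of $k$ need separate arguments.

\subsection{From $J$ to the Pascal matrix}
Let $E\ge0$, and let $L(1-E)$ exceed a large constant. We show that \eqref{ode} has, up to scale, exactly one bounded solution $g$ on $(0,\pi)$, and that
\begin{equation}\label{ell}
\ell(E):=\log\frac{g(\pi)}{g(0)}=La(E)+\frac{\DD a(E)}L+O\Bigl(\frac1{L^2(1-E)^2}\Bigr).
\end{equation}

The solutions bounded at one end form a plane in a three dimensional space. So there is a real solution $g\ne0$ bounded at both ends. It is $C^3$ on $[0,\pi]$, since logarithms enter its Frobenius series only at order $L$.

By \eqref{curve}, $r\sqrt{3+r}=2(1-E^2+E^2\cos^2\theta)^{1/2}$. Hence $r^{(j)}=O(r^{1-j})$ and $\int_0^\pi r^{-5}d\theta=O((1-E)^{-2})$. From \eqref{ys} we get $y_0=O(1)$, $y_1^{(j)}=O(r^{-1-j})$ and $y_2^{(j)}=O(r^{-3-j})$. Put $g_*=\exp\int_0^\theta Y$. As $Lr^2$ is large, the terms left over in \eqref{ode} satisfy
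\[
\rho:=\HH g_*/g_*-\tau L^3E=O(r^{-4}).
\]
The function $h=g/g_*$ obeys
\[
-Sh'''-(3SY+\tfrac32S')h''+\bigl(L^2r+O(L/r)\bigr)h'=-\rho h .
\]
For $H=r^5h'$ this gives
\[
-SH''+\alpha H'+\bigl(L^2r+O(L/r)\bigr)H=-r^5\rho h,
\]
where $\alpha$ vanishes at both ends. We may suppose that $|H|$ is largest at a point where $H\ge0$. There $-SH''+\alpha H'\ge0$, whether or not the point is an end point. Therefore $\max|H|\lesssim L^{-2}\max|h|$, and the oscillation of $h$ is $O(L^{-2}(1-E)^{-2}\max|h|)$.

So $h$ has no zero, which also proves uniqueness. Formula \eqref{ell} now follows from \eqref{periods} and $\int_0^\pi y_1\,d\theta=0$. The two planes vary continuously with $E$, so $\ell(E)$ is continuous. If $L^3E$ is an eigenvalue of $J$, then by uniqueness $e^{\ell(E)}$ is the corresponding eigenvalue of $\PP$.

\subsection{The bulk of the spectrum}\label{sec:bulk}
Let $k>\Lambda^4$, and let $\nu=L/2-k$ exceed a large constant. We construct an eigenvalue $L^3E_k$ of $J$ with $Lb(E_k)=k+o(1)$ and
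\begin{equation}\label{bulk}
\ell(E_k)=\hat\ell_k+O\Bigl(\frac{\Lambda^3}{k^2}+\frac\Lambda{L\nu}+\frac1{\nu^2}\Bigr).
\end{equation}

Suppose that $LE$ and $L(1-E)$ are large, and consider on the circle
\[
f=R^{-1/2}\exp\int_0^t(L\xi+\xi_2/L)\,dt .
\]
By \eqref{periods}, $f$ is antiperiodic if
\begin{equation}\label{BS}
Lb(E)+\DD b(E)/L=k .
\end{equation}
It then has a rapidly converging expansion $\sum_{n\in\mathbb Z}v_ne^{(n+1/2)t}$.

We first bound the residual. We have $E\le\xi R$ and $\xi^2\lesssim R\le9$, and hence $R^3\gtrsim E^2$. From $\xi'=-s'\xi(1-\xi^2)/R$ and $R'=s'(1-3\xi^2)-6s\xi\xi'$, induction gives
\[
\xi^{(j)}=O(\xi R^{-j}),\quad R^{(j)}=O(R^{1-j}),\quad\xi_1^{(j)}=O(R^{-1-j}),\quad\xi_2^{(j)}=O(\xi R^{-3-j}).
\]
As $\xi/R^2\lesssim1/E\le L$, the function $\xi_2/L$ obeys the same bounds as $\xi_1$. Consider the terms of $\JJ f/f-L^3E$ that survive the cancellations \eqref{xis}. Those without a factor $L\xi^{(j)}$ are $O(R^{-3})$. The others contain one such factor and a factor $\xi_2^{(j')}/L$, and are $O(\xi^2R^{-4})$. Thus
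\begin{equation}\label{resid}
|\JJ f-L^3Ef|\lesssim E^{-2}|f| .
\end{equation}

Next we show that enough of $v$ lies in the block $0\le n<L$. From $1-E=(1-\xi)(1-s\xi(1+\xi))$ we get $1-\xi\ge(1-E)/9$. Hence
\[
L\operatorname{Re}\Xi-|\Xi|^2=L^2\xi(1-\xi)+O(\xi E^{-2})\gtrsim L^2(1-E)\xi .
\]
We have $|f|^2=1/R\ge\frac19$, and the mean of $\xi$ is at least $\half$. Parseval's identity gives
\[
\frac{L^2}4\sum_{0\le n<L}|v_n|^2\ge\sum_{n\in\mathbb Z}(n+\half)(L-n-\half)|v_n|^2\gtrsim L^2(1-E).
\]
On the other hand $\sum_{n\in\mathbb Z}|v_n|^2$ is the mean of $1/R=\partial_E\xi$, which is $b'(E)\lesssim\Lambda$. Restriction to the block commutes with \eqref{J}, and the block is symmetric. So by \eqref{resid} it has an eigenvalue within $O(E^{-2}\sqrt{\Lambda/(1-E)})$ of $L^3E$.

It remains to solve \eqref{BS}. We have $b'\ge\frac13$, $b''=O(1/E)$ and $b'''=O(1/E^2)$. From now on let $E=E(k/L)$, so that $LE\gtrsim k/\Lambda$ and $L(1-E)\asymp\nu$. Equation \eqref{BS} has a solution $E-\DD b/(L^2b')+O(L^{-4}E^{-3})$. Therefore $J$ has an eigenvalue $L^3E_k$ with
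\[
E_k=E-\frac{\DD b(E)}{L^2b'(E)}+O\Bigl(\frac1{L^3E^2}\sqrt{\frac\Lambda{1-E}}\Bigr).
\]
Insert this in \eqref{ell}, using $a'=O((1-E)^{-1/2})$ and $a^{(j)}=O((1-E)^{1-j})$ for $j\ge2$:
\[
\ell(E_k)=La+\frac1L\Bigl(\DD a-\frac{a'}{b'}\DD b\Bigr)+O\Bigl(\frac{\sqrt\Lambda}{L^2E^2(1-E)}+\frac1{\nu^2}\Bigr).
\]
By \eqref{wr} the coefficient of $1/L$ is
\[
\frac{1-4E^2}{36E(1-E^2)b'(E)}=U'(k/L).
\]
This proves \eqref{bulk}.

\subsection{Eigenvalues near the middle of the spectrum}\label{sec:small}
For $0<k\le\Lambda^4$ we construct an eigenvalue $L^3E_k$ of $J$ with
\begin{equation}\label{small}
\ell(E_k)=\hat\ell_k+O(L^{-1/3}).
\end{equation}
Let $0\le E\le\Lambda^4/L$, $\kappa=\ell(E)/\pi$ and $\delta=3\kappa/2$. By \eqref{ell},
\begin{equation}\label{kappa}
\kappa=\tau LE+O(\Lambda^{12}L^{-2}).
\end{equation}
Solutions of \eqref{ode} continue to the upper half plane. As $\operatorname{Im}\theta\to\infty$, the point $X$ tends to the regular point $e^{\ii\pi/3}$, so they and their derivatives are $O(e^{-\operatorname{Im}\theta/3})$ at fixed $L$ and $E$. Let $g_+=\theta^L+\cdots$ be the solution with exponent $L$, and put
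\[
\psi(w)=\int_0^\infty g_+(\ii y)e^{-wy}\,dy,\qquad\Phi=\ii\psi(\ii\kappa)=\int_0^{\ii\infty}g_+(\theta)e^{-\kappa\theta}\,d\theta .
\]

\emph{An exact criterion.} If $\Phi$ is real and nonzero, then $L^3E$ is an eigenvalue of $J$. To see this, let $g_0+\eta g_+\log\theta$ be a Frobenius solution, where $g_0=1+\cdots$ is a real power series and $\eta$ is real. Normalize the bounded solution by $g(0)=1$. For small $|\theta|$, periodicity of $\HH$ gives real constants $\alpha_1,\alpha_2$ with
\begin{align*}
g(\theta)&=g_0+(\eta\log\theta+\alpha_1)g_+&&(\theta>0),\\
e^{-\pi\kappa}g(\theta+\pi)&=g_0+(\eta\log(-\theta)+\alpha_2)g_+&&(\theta<0).
\end{align*}
Integrate $ge^{-\kappa\theta}$ round the half strip above $[0,\pi]$. This gives
\[
\int_0^\pi ge^{-\kappa\theta}d\theta+(\alpha_2-\alpha_1-\ii\pi\eta)\Phi=0 .
\]
The imaginary part shows that $\eta=0$. So $Jp=L^3Ep$ has a power series solution with $p(0)\ne0$, and its first $L$ coefficients form an eigenvector.

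\emph{A continued fraction.} Put $\gamma(w)=w(w^2-\frac49)$. The Laplace transform of \eqref{ode} along the imaginary axis is, for $\operatorname{Re}w>5/3$,
\begin{multline*}
\gamma(w-1)\bigl(\psi(w-2)-\psi(w)\bigr)-\gamma(w+1)\bigl(\psi(w)-\psi(w+2)\bigr)\\
=4\bigl((L^2-1)w-\ii\tau L^3E\bigr)\psi(w).
\end{multline*}
For the moment let $E$ and $\zeta$ be complex. Put $\zeta'=\zeta-\ii\tau L^3E/(L^2-1)$ and
\begin{gather*}
\gamma_j=\gamma(2j-1+\zeta),\qquad e_j=4(L^2-1)(2j+\zeta'),\\
q_j=\frac{\psi(2j-2+\zeta)}{\psi(2j+\zeta)},\qquad M_j=\gamma_j(q_j-1).
\end{gather*}
The recurrence becomes
\begin{equation}\label{cf}
M_j=T_j(M_{j+1}),\qquad T_j(M)=e_j+V,\qquad V=(M^{-1}+\gamma_{j+1}^{-1})^{-1}.
\end{equation}

Suppose that $n\ge n_0:=\lfloor\sqrt L\rfloor$ and $|\zeta|,|\zeta'|\le n/10$. For $j\ge n$ the numbers $e_j$ and $\gamma_j$ lie in the sector $|\arg M|\le\pi/6$, so $T_j$ preserves this sector. By Watson's lemma $q_j=1+(L+1)/j+O(j^{-2})$ as $j\to\infty$ at fixed parameters. So $M_j$ lies in the sector for large $j$, and then for all $j\ge n$. In particular none of these ratios has a zero or a pole. In the sector $|V|\le|M|$, and
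\[
\Bigl|\frac{d\log T_j}{d\log M}\Bigr|^{-1}=\Bigl|1+\frac M{\gamma_{j+1}}\Bigr|\,\Bigl|1+\frac{e_j}V\Bigr|\ge1+\Bigl|\frac{e_j}{\gamma_{j+1}}\Bigr|^{1/2}\ge1+\frac{cL}j
\]
with $c>0$. Thus $T_j$ is a contraction in the variable $\log M$. Its fixed point is
\[
\hat M_j=\gamma_{j+1}\Bigl(\exp\Bigl(2\operatorname{arsinh}\sqrt{e_j/(4\gamma_{j+1})}\Bigr)-1\Bigr),
\]
and $|\log(\hat M_{j+1}/\hat M_j)|\le c'/j$. So $d_j=|\log(M_j/\hat M_j)|$ satisfies
\[
d_j-\frac{c'}{cL}\le\Bigl(1+\frac{cL}j\Bigr)^{-1}\Bigl(d_{j+1}-\frac{c'}{cL}\Bigr).
\]
Both $M_j$ and $\hat M_j$ grow like $j^2$, so $d_j$ is bounded as $j\to\infty$. Iteration gives $d_n\le c'/(cL)$, and therefore
\begin{equation}\label{qn}
\log q_n=2\operatorname{arsinh}\frac{L(2n+\zeta')^{1/2}}{(2n+\zeta)^{3/2}}+O(1/n).
\end{equation}

\emph{The phase of $\Phi$.} The error in \eqref{qn} is holomorphic in $\zeta,\zeta'$ and real at $\zeta=\zeta'=0$. By Cauchy's estimate its imaginary part is $O((|\zeta|+|\zeta'|)/n^2)$. Return to real $E$ and $\zeta=\ii\kappa$. Then $\zeta'=O(\Lambda^{12}L^{-2})$ by \eqref{kappa}, and Taylor expansion gives
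\[
\arg q_n=-\frac{\delta L}{n\sqrt{L^2+4n^2}}+O\Bigl(\frac{\Lambda^8}{n^2}\Bigr),\qquad
\sum_{n>n_0}\arg q_n=-\delta\log\frac L{n_0}+O(L^{-1/3}).
\]
For $n\le n_0$ we have $|\gamma_{n+1}|\lesssim(n+\Lambda^4)^3=o(|e_{n+1}|)$. Starting from $|M_{n_0+1}|\ge|e_{n_0+1}|$, downward induction in \eqref{cf} gives $M_n=e_n+O((n+\Lambda^4)^3)$. Hence $q_n=8(L^2-1)n/\gamma_n$ up to relative errors whose sum over $1\le n\le n_0$ is $O(L^{-1/2})$. Also
\[
\prod_{n=1}^{n_0}\gamma_n=\Bigl(\frac23\Bigr)^{3n_0}\frac{\Gamma(3n_0+\half+\ii\delta)}{\Gamma(\half+\ii\delta)},
\]
and $\arg\psi(2n+\ii\kappa)\to\pi L/2$ as $n\to\infty$. We conclude that $\Phi\ne0$ and
\begin{equation}
\arg\Phi=\frac{\pi(L+1)}2-\pi\Theta(\delta)+O(L^{-1/3})\pmod{2\pi}.
\end{equation}

In our range $\Theta'\asymp\Lambda$, so $\delta_k\asymp k/\Lambda$. As $E$ runs from $0$ to $\Lambda^4/L$, the continuous function $\delta$ crosses each interval $[\delta_k-L^{-1/3},\delta_k+L^{-1/3}]$. During the crossing $\operatorname{Im}\Phi$ changes sign. The criterion now gives \eqref{small}.

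These $E_k$ increase with $k$, by \eqref{kappa}. For the largest of them, Stirling's formula and \eqref{conn} give
\[
Lb(E_k)=\frac\delta\pi\Bigl(1+\log\frac{3L}\delta\Bigr)+o(1)=\Theta(\delta)+o(1)=k+o(1).
\]
So they are distinct from the eigenvalues found in Section \ref{sec:bulk}.

\subsection{The largest eigenvalues}
We have $\PP_{ij}=\int_{-\pi}^\pi X^i\bar X^j\,d\varphi/2\pi$ with $X=1+e^{\ii\varphi}$. The identities of Andr\'eief and Cauchy--Binet give
\[
C_n(L)=\frac1{n!}\int\det_{1\le i,j\le n}\Bigl(\sum_{l<L}(X_i\bar X_j)^l\Bigr)\prod_{i=1}^n\frac{d\varphi_i}{2\pi}.
\]
Fix $n$. By Hadamard's inequality, the region where some $|\varphi_i|>\half$ is exponentially small compared with $4^{nL}$. In the remaining region we may, to the same accuracy, replace the entries by $(X_i\bar X_j)^L/(X_i\bar X_j-1)$. By Cauchy's formula the determinant is then
\[
\prod_i|X_i|^{2L}\prod_{i<j}|X_i-X_j|^2\Big/\prod_{i,j}(X_i\bar X_j-1).
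\]
Laplace's method reduces the integral to the Gaussian unitary integral, with the result
\[
C_n(L)\sim4^{nL}(2\pi)^{-n/2}G(n+1)\Bigl(\frac2{9L}\Bigr)^{n^2/2}.
\]
The sequence $C_n$ is log-concave, since $N$ has only negative zeros. Hence, for fixed $j\ge0$, a suitable multiple of $N(xC_j/C_{j+1})$ tends locally uniformly to $x^j(1+x)$. By Hurwitz's theorem the $(j+1)$-th largest eigenvalue of $\PP$ is asymptotic to
\begin{equation}\label{top}
\frac{C_{j+1}}{C_j}\sim4^L\frac{j!}{\sqrt{2\pi}}\Bigl(\frac2{9L}\Bigr)^{j+1/2}.
\end{equation}

We can now count. Fix a large integer $j_0$. We have found distinct eigenvalues of $J$ for all $k>0$ with $\nu>j_0$, and all of them have $\ell(E_k)>0$. Put $\ell_k=\ell(E_k)$. At most $\floor{L/2}$ eigenvalues of $\PP$ exceed $1$, so at most $j_0$ of these are missing.

For fixed $\nu=j+\half$, formula \eqref{edge} shows that $e^{\hat\ell_k}$ is asymptotic to \eqref{top} with $e^{La(1)}$ in place of $4^L$. If $j\ge j_0$, then by \eqref{bulk} $e^{\ell_k}$ has the same order of magnitude, and the eigenvalues with larger $\nu$ are smaller. So at most $j$ eigenvalues exceed $e^{\ell_k}$. Comparison with \eqref{top} forces $a(1)=\log4$, and shows that $e^{\ell_k}$ is exactly the $(j+1)$-th largest. The missing eigenvalues are therefore the $j_0$ largest, and we give them the remaining labels in order.

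Now $\ell_k-\hat\ell_k\to0$ for each fixed $\nu$. By \eqref{bulk} and \eqref{small}, for every fixed $j\ge j_0$ the sum of $|\ell_k-\hat\ell_k|$ over $\nu>j$ is $O(1/j)+o(1)$. This proves Theorem \ref{eig}.

\section{Summation over the eigenvalues}
We now prove Theorem \ref{closed}. Put $h=L\mu=L/2-n$, $u=LI'(\mu)$ and $\beta=I''(\mu)$. Exactly $n$ labels satisfy $k>h$. Since $C_n$ is an elementary symmetric function of the eigenvalues,
\begin{equation}\label{split}
C_n=\Omega\prod_{k>h}e^{\ell_k},\qquad
\Omega=[w^0]\prod_{k>h}(1+we^{u-\ell_k})\prod_{k<h}(1+w^{-1}e^{\ell_k-u}).
\end{equation}

\emph{The factor $\Omega$.} Let $W=\Lambda^{9/4}$. For $k>\Lambda^4$ we have $\ell_k=LI'(k/L)+O(1)$ and $I''\gtrsim1/\Lambda$. For all other $k$ we have $\ell_k\lesssim\Lambda^3$, while $u\gtrsim\Lambda^6$. So the exponentials in $\Omega$ with $|k-h|>W$ have a sum smaller than every power of $1/L$. The product of the other factors at $w=1$ is $L^{O(1)}$, and $\Omega\ge1$. We may therefore keep only the factors with $|k-h|\le W$.

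If $n\ge\Lambda^7$, Theorem \ref{eig} and the bounds on $I'''$ and $U'$ give
\[
\sum_{|k-h|\le W}|\ell_k-u-\beta(k-h)|=O\Bigl(\frac{W^3}{\min(h,n)}\Bigr)+o(1)=o(1).
\]
All terms of $\Omega$ are positive, so we may replace $\ell_k-u$ by $\beta(k-h)$. Restoring the distant factors and applying Jacobi's triple product, we find
\begin{equation}\label{Omega}
\Omega\sim\prod_{j\ge1}(1-e^{-j\beta})^{-1}.
\end{equation}
If $n<\Lambda^7$, then $I''\ge\Lambda/2$ throughout the window by \eqref{edge}. Both sides of \eqref{Omega} then tend to $1$, so it holds in this case too.

The product in \eqref{Omega} is known from Ramanujan's theory of signature three \cite{BBG}. If $\beta=\frac{2\pi}{\sqrt3}F(1-x)/F(x)$, then
\[
e^{-\beta/24}\prod_{j\ge1}(1-e^{-j\beta})=3^{-1/8}x^{1/24}(1-x)^{1/8}\sqrt{F(x)}.
\]
With $x=1-E^2$ we obtain
\begin{equation}\label{Omega2}
\Omega\sim3^{1/8}e^{-\beta/24}E^{-1/4}(1-E^2)^{-1/24}F(1-E^2)^{-1/2}.
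\end{equation}

\emph{The product.} With $x=\half-\mu$, write
\[
I=I_0-\half x^2\log x+\tfrac34x^2,\qquad U=U_0+\tfrac1{24}\log x .
\]
By \eqref{edge}, $I_0$ and $U_0$ are analytic on $(0,\half]$, and $U_0-I_0''/24$ equals $\frac1{24}\log\frac43$ at $\mu=\half$. By \eqref{conn}, $I_0''''=O(\mu^{-2})$ and $U_0''=O(\mu^{-2})$. For $k>h$,
\[
\hat\ell_k=LI_0'(k/L)+L^{-1}U_0'(k/L)+\log\frac{\Gamma(\nu+\half)}{\sqrt{2\pi}\,L^\nu}.
\]
The midpoint form of the Euler--Maclaurin formula gives
\[
\sum_{k>h}\hat\ell_k=\Bigl[L^2I_0-\frac{I_0''}{24}+U_0\Bigr]_\mu^{1/2}+\log\frac{G(n+1)}{(2\pi)^{n/2}L^{n^2/2}}+O(1/h).
\]
Here $U_0-I_0''/24=U-\beta/24-\frac1{12}\log(n/L)$ at the lower limit. By Theorem \ref{eig},
\begin{equation}\label{prod}
\prod_{k>h}e^{\ell_k}\sim\Bigl(\frac43\Bigr)^{1/24}\Bigl(\frac nL\Bigr)^{1/12}\GG(n)\exp\Bigl(L^2I(\half)-L^2I(\mu)-U(\mu)+\frac\beta{24}\Bigr).
\end{equation}
Theorem \ref{eig} also gives $\sum_{k>0}\log(1+2\cosh\ell_k)\sim L^2I(\half)$. The sum is $2\log A_{\rm HT}(L)$, so $I(\half)=\log(3\sqrt3/4)$ by \eqref{AHT}. Multiplying \eqref{Omega2} by \eqref{prod} gives \eqref{main} for $C_n(L)$.

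By \eqref{MN}, $Q(L,m)$ is obtained from \eqref{split} by deleting the labels $k\le0$ and replacing $e^{\ell_k}$ by $e^{\ell_k}+e^{-\ell_k}$. The factors with $k<h-W$ remain negligible. For all other $k$ we have $\ell_k\gtrsim\Lambda^6$, so the replacement costs a factor $1+o(1)$. This completes the proof of Theorem \ref{closed}.

\section{Plane partitions and lattice paths with large weights}
The number $C_n(L)=C_{L-n}(L)$ counts the cyclically symmetric plane partitions in an $L\times L\times L$ box with $n$ cubes on the main diagonal. It also counts the families of $n$ nonintersecting lattice paths considered in \cite{CEKZ,MN}. Theorem \ref{closed} gives its asymptotics whenever $n$ is more than $(\log L)^7+1$ away from $L/2$. For the remaining $n$, Theorem \ref{eig} determines it up to a factor $1+o(1)$, in the same way as \eqref{allm}.

Now give each diagonal cube, or each path, the weight $w=e^{\sigma L}$. Define $E$ by $a(E)=\sigma$, and let $\mu=b(E)$. Uniformly for $\sigma$ in compact subsets of $(0,\log4)$,
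\begin{multline}\label{theta}
N(w)\sim\frac{e^{\zeta'(-1)}(6/L)^{1/12}}{E^{5/18}(1-E^2)^{1/12}\sqrt{F(1-E^2)}}\Bigl(\frac{3\sqrt3}4\Bigr)^{L^2}w^{L/2}e^{L^2(\sigma\mu-I(\mu))}\\
\times\sum_{h\in\mathbb Z+L/2}e^{-\frac12I''(\mu)(h-L\mu)^2}.
\end{multline}
To prove this, write $N(w)=w^{L/2}\sum_hC_{L/2-h}w^h$. For $|h-L\mu|\le L^{1/4}$, insert \eqref{main} and expand $I$ to second order, with an error $O(L^{-1/4})$ in the exponent. The terms at the ends of this range are smaller than the central ones by a factor $\exp(-c\sqrt L)$. By log-concavity all further terms are negligible.

The last factor in \eqref{theta} is a Jacobi theta function, periodic in $L\mu$. It comes from the discreteness of the number of paths, by the same mechanism as in matrix models with two cuts \cite{BDE}.

\section{Conclusion}
We have found the distribution of the number of loops round a point, up to a factor $1+o(1)$, over its whole range and for both parities of $L$. Beyond the logarithmic scale of the Coulomb gas, the cost of $m$ loops is first $\pi^2m^2/(3\log(L/m))$ and then $L^2I(m/L)$. The prefactor is explicit because the second order WKB term can be integrated in closed form. For $m<(\log L)^7$ our answer is the coefficient formula \eqref{allm} rather than a closed form. We have not optimized the exponent $7$, and the proof gives no rate for the error $o(1)$.

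\appendix
\section{The second order term}\label{ap:second}
By \eqref{curve}, $y_0$, $S$ and $r'^2$ are rational functions of $r$, and $r''=\half\,\partial_r(r'^2)$. At fixed $\theta$ we have $\partial_Ey_0=\tau/r$ and $\partial_E^2y_0=6\tau^2Sy_0/r^3$. Substitution in \eqref{ys} and in the definitions of $\DD$ and $K$ gives, for $E>0$,
\begin{align*}
\frac E\tau\,y_2&=\frac{18-11r-3r^2}{4r^3}-(1-E^2)\frac{30-29r+r^2+r^3}{3r^5},\\
\frac E\tau\,\DD y_0&=\frac{-6+3r-r^2}{12r^3}+(1-E^2)\frac{2-r}{3r^3},\\
\frac E\tau\,K'&=\frac{15-9r-2r^2}{3r^3}-(1-E^2)\frac{30-29r+3r^2}{3r^5}.
\end{align*}
The first line is the sum of the other two. This is \eqref{second}, and the case $E=0$ follows by continuity.

\section{The generating function of the loops}\label{ap:MN}
We prove \eqref{MN} by the recursion method of Korepin and Izergin, as used in \cite{Kup,DZZ}. The limit in which a column becomes a row of crossings is taken from \cite{DZZ,ANS}.

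\subsection{The inhomogeneous model}
Let $\omega=e^{\ii\pi/3}$, $q=\omega^2$ and $p(x)=(\omega+\omega^{-1}x)/(1+x)$. In column $j$ give the weight $p_j=p(x_j/x_0)$ to the vertex that joins top to right, and $1-p_j$ to the other one. Our model has all $x_j=1$. A link pattern records, up to isotopy, how a half cylinder connects the $L$ points of a row. For odd $L$ one strand runs to infinity, and its winding is not recorded. Let $V_L$ be the span of the link patterns, and let $T_L$ be the transfer matrix on $V_L$, with weight $1$ for all closed loops.

We use the following theorem of Al Qasimi, Nienhuis and Stokman \cite{ANS}; see also \cite{DZZ,KP}. There is a $V_L$-valued homogeneous polynomial $\Psi_L(x_1,\dots,x_L)$ of degree $L(L-1)/2$ with these properties.
\begin{enumerate}
\item $T_L\Psi_L=\Psi_L$ for all $x_0$.
\item A cyclic shift of the variables rotates the patterns.
\item Exchanging $x_i$ and $x_{i+1}$ multiplies $\Psi_L$ by $\check R_i(x_i/x_{i+1})$. This is a combination of the identity and the $i$-th Temperley--Lieb generator with coefficients of sum $1$, and $\check R_i(x)\check R_i(1/x)=1$.
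\item The pattern whose arcs are all nested round the gap between $L$ and $1$ has the component $\prod_{i<j}(x_i-qx_j)$.
\end{enumerate}

Put the marked face in the gap between $L$ and $1$. Glue $\Psi_L(x_1,\dots,x_L)$ to the image of $\Psi_L(x_L,\dots,x_1)$ under a half turn. Give each loop round the marked face the weight $z$, and each other curve the weight $1$. Call the result $Z_L(x;z)$. It is homogeneous of degree $L(L-1)$. It is symmetric by property 3, because the generators with $i<L$ can be moved from one half to the other. By property 4 its coefficient of $z^{\floor{L/2}}$ is
\[
\Delta_L=\prod_{i\ne j}(x_i-qx_j).
\]
If the $p_j$ are probabilities and both halves have a unique stationary law, then $Z_L(x;z)$ is $Z_L(x;1)$ times the generating function of the number of surrounding loops.

\subsection{Two recursions}
Suppose that $x_1=qx_2$, and choose $x_0$ so that $p_1=1$ and $p_2=0$. These two columns then carry every horizontal strand across, and deleting them does not change the loops round the marked face. The matrix $T_L$ factors through $V_{L-2}$, the last factor being the insertion of an arc $(1,2)$. The product of the two factors in the other order is $T_{L-2}$. So $T_L$ and $T_{L-2}$ have the same nonzero spectrum. The same holds in the upper half, where the two columns close off an arc instead. In particular the eigenvalue $1$ is simple when the other $p_j$ lie in $(0,1)$.

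It follows that $Z_L(x;z)/Z_L(x;1)$ reduces to the same ratio for $L-2$, and that $\Psi_L$ is a multiple of $\Psi_{L-2}$ with an arc inserted. By property 2 we may compute the multiple for the pair $(L,1)$, where property 4 applies. For the pair $(1,2)$ it is therefore $(1-q^2)x_2\prod_{j>2}(-q)(x_j-q^2x_2)^2$. The sum of the components of $\Psi_L$ is symmetric, and $Z_L(x;1)$ is its square. Hence
\begin{equation}\label{rec1}
Z_L\big|_{x_1=qx_2}=(1-q^2)^2x_2^2\prod_{j>2}q^2(x_j-q^2x_2)^4\;Z_{L-2}(x_3,\dots,x_L).
\end{equation}

The second recursion is
\begin{equation}\label{rec2}
Z_L\big|_{x_L=0}=Z_{L-1}\prod_{j<L}(-qx_j^2)\times\begin{cases}z+2,&L\text{ even},\\1,&L\text{ odd}.\end{cases}
\end{equation}
For $L=2$ the components of $\Psi_2$ are $x_1-qx_2$ and $x_2-qx_1$, so $Z_2(1,0;z)=-q(z+2)$, as required. In general, at $x_L=0$ the last column has the weights $\omega^{\pm1}$. These are Kauffman's weights for a crossing \cite{Kauffman}, with loop value $-\omega^2-\omega^{-2}=1$ and curl factor $-\omega^3=1$. So column $L$ is a vertical strand lying above all others, and the layer beneath it may be moved by any isotopy.

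Define $\iota:V_{L-1}\to V_L$ by drawing a pattern on a finite cylinder and adding this vertical strand. For odd $L$ it is the unpaired strand. A noncontractible loop beneath it can be pushed to the rim, where it gives the factor $\omega+\omega^{-1}=1$. For even $L$ two strands reach the rim, and we join them by $\Psi_2(1,0)$. This vector is unchanged when the lower strand is dragged round the rim, because that operation is $T_2$ with $x_2=0$ and $p_1\in\{0,1\}$. Thus $\iota$ is well defined, and $T_L\iota=\iota T_{L-1}$.

The eigenvalue $1$ of $T_L$ is generically simple at $x_L=0$. Indeed, deleting pairs of columns as above reduces this to $L=1$ or $L=2$, and for $L=2$ the other eigenvalue is $-p_1p_2-(1-p_1)(1-p_2)$. So $\Psi_L$ at $x_L=0$ is a scalar multiple of $\iota\Psi_{L-1}$. By property 2 the same holds in the upper half.

Now glue the two halves. In the lower layer, shrink the loops round the marked face and remove the other closed loops. For odd $L$ only the vertical strand remains. For even $L$ there is also a simple path from rim to rim that avoids the marked face. Such a path is unique up to isotopy and twists along the rims, and the twists are absorbed by $\Psi_2$. What remains is then $Z_2(1,0;z)$. This proves \eqref{rec2} up to a factor independent of $z$, and that factor is fixed by the leading coefficient $\Delta_L$.

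\subsection{Solution of the recursions}
Put $z=w+1/w$ and
\[
W_L=\Delta_L\sum_{A\subset\{1,\dots,L\}}w^{|A|}\prod_{i\in A,\,j\notin A}H_{ij},\qquad H_{ij}=\frac{(x_i-q^2x_j)^2}{(x_i-x_j)(x_i-qx_j)}.
\]
This function is symmetric, with at most simple poles at $x_i=x_j$. So it is a polynomial, of degree $L(L-1)$. At $x_1=qx_2$ only the terms with $1\in A$ and $2\notin A$ survive, and $H_{1j}=H_{j2}$ for $j>2$. Collecting the factors gives \eqref{rec1} for $W_L$, with an extra factor $w$. At $x_L=0$ we have $H_{jL}=H_{Lj}=1$, so $W_L=(1+w)W_{L-1}\prod_{j<L}(-qx_j^2)$.

Let $\tilde Z_L$ be $w^{-L/2}W_L$ for even $L$, and $w^{-(L-1)/2}W_L/(1+w)$ for odd $L$. It satisfies \eqref{rec1} and \eqref{rec2}, and it equals $Z_L$ for $L\le2$. By induction, symmetry and \eqref{rec1}, the difference $Z_L-\tilde Z_L$ is divisible by $\Delta_L$. The quotient has degree zero, and by \eqref{rec2} it vanishes. Hence $Z_L=\tilde Z_L$.

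For the homogeneous limit put
\[
X_i=\frac{1-x_i}{\omega^{-1}-\omega x_i},\qquad X'_j=\frac{1-x_j}{\omega-\omega^{-1}x_j}.
\]
After multiplication by the two denominators, $1-X_iX'_j$ becomes $(1-q)(x_i-q^2x_j)$, and $1-X_i-X'_j$ becomes $(1-q^2)(x_i-qx_j)$. Expand the following numerator by rows. The term of a subset $A$ is a Cauchy determinant in which $x_i$ is replaced by $qx_i$ for $i\in A$. Cauchy's formula gives
\[
\det\Bigl(\frac1{1-X_iX'_j}+\frac w{1-X_i-X'_j}\Bigr)\Big/\det\Bigl(\frac1{1-X_iX'_j}\Bigr)=\frac{W_L}{\Delta_L}.
\]
The Taylor coefficients of the two kernels form the identity matrix and the Pascal matrix. As all $x_i\to1$, all $X_i$ and $X'_j$ tend to $0$, so the left side tends to $\det(1+w\PP)$. Therefore $\sum_mP(L,m)z^m$ is proportional to $\prod_{k>0}(z+2\cosh\ell_k)$. The known value of this product at $z=1$ gives \eqref{MN}.

\begin{thebibliography}{99}
\bibitem{MN} S. Mitra and B. Nienhuis, Exact conjectured expressions for correlations in the dense O(1) loop model on cylinders, J. Stat. Mech. (2004) P10006, cond-mat/0407578.
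\bibitem{Lunnon} W. F. Lunnon, The Pascal matrix, Fibonacci Quart. 15 (1977) 201.
\bibitem{Kup} G. Kuperberg, Symmetry classes of alternating-sign matrices under one roof, Ann. of Math. 156 (2002) 835.
\bibitem{RS} A. V. Razumov and Yu. G. Stroganov, Enumerations of half-turn symmetric alternating-sign matrices of odd order, math-ph/0504022.
\bibitem{CEKZ} M. Ciucu, T. Eisenk\"olbl, C. Krattenthaler and D. Zare, Enumeration of lozenge tilings of hexagons with a central triangular hole, J. Combin. Theory A 95 (2001) 251.
\bibitem{Mitra} S. Mitra, Exact asymptotics of the characteristic polynomial of the symmetric Pascal matrix, J. Combin. Theory A 116 (2009) 30, arXiv:0708.1763.
\bibitem{MWW} J. Miller, S. S. Watson and D. B. Wilson, Extreme nesting in the conformal loop ensemble, Ann. Probab. 44 (2016) 1013.
\bibitem{OAI} OpenAI, Square-lattice FK interfaces and nested loops for $1\le q<4$, preprint (2026), github.com/openai/math.
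\bibitem{CZ} W. R. Casper and I. Zurri\'an, The Pascal matrix, commuting tridiagonal operators and Fourier algebras, arXiv:2407.21680.
\bibitem{Casper} W. R. Casper, Pascal's matrix, point counting on elliptic curves and prolate spheroidal functions, arXiv:2508.08494.
\bibitem{Slepian} D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, J. Math. and Phys. 44 (1965) 99.
\bibitem{BDKM} V. M. Braun, S. E. Derkachov, G. P. Korchemsky and A. N. Manashov, Baryon distribution amplitudes in QCD, Nucl. Phys. B 553 (1999) 355, hep-ph/9902375.
\bibitem{PG} V. Pasquier and M. Gaudin, The periodic Toda chain and a matrix generalization of the Bessel function recursion relations, J. Phys. A 25 (1992) 5243.
\bibitem{BBG} B. C. Berndt, S. Bhargava and F. G. Garvan, Ramanujan's theories of elliptic functions to alternative bases, Trans. Amer. Math. Soc. 347 (1995) 4163.
\bibitem{BDE} G. Bonnet, F. David and B. Eynard, Breakdown of universality in multi-cut matrix models, J. Phys. A 33 (2000) 6739.
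\bibitem{DZZ} P. Di Francesco, P. Zinn-Justin and J.-B. Zuber, Sum rules for the ground states of the O(1) loop model on a cylinder and the XXZ spin chain, J. Stat. Mech. (2006) P08011, math-ph/0603009.
\bibitem{ANS} K. Al Qasimi, B. Nienhuis and J. V. Stokman, Towers of solutions of qKZ equations and their applications to loop models, Ann. Henri Poincar\'e 20 (2019) 3743, arXiv:1903.08677.
\bibitem{KP} M. Kasatani and V. Pasquier, On polynomials interpolating between the stationary state of a O($n$) model and a Q.H.E. ground state, cond-mat/0608160.
\bibitem{Kauffman} L. H. Kauffman, State models and the Jones polynomial, Topology 26 (1987) 395.
\end{thebibliography}
\end{document}
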